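\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sh}{\mathsf{h}}
\DeclareMathOperator{\seq}{Seq}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\ev}{ev}
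\DeclareMathOperator{\ad}{ad}

\title{Nilpotency in cyclotomic quotients of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the nilpotency degree of the dots in cyclotomic Khovanov--Lauda--Rouquier algebras of every symmetrizable type. In types $ADE$ we find the exact nilpotency degree of the last dot in every such algebra, over any field. We also show that the bound of Hu and Mathas is not tight, in either finite or affine type $A$.
\end{abstract}

\section{Introduction}

Let $\g$ be a symmetrizable Kac--Moody algebra with simple roots $\alpha_i$, $i\in I$, and Weyl group $W$. Normalize the invariant form so that each $d_i=(\alpha_i,\alpha_i)/2$ is a positive integer, and put $a_{ij}=(\alpha_i,\alpha_j)/d_i$. We write $\Z[I]$ for the root lattice, $\N[I]$ for its positive cone, and $\beta\le\nu$ when $\nu-\beta\in\N[I]$. Only finitely many vertices matter at a time, so we take $I$ finite and treat type $A_\infty$ as part of type $A$.

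Fix a field $\Bbbk$. Put $Q_{ii}=0$. For $i\neq j$ choose polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ that are homogeneous of degree $-(\alpha_i,\alpha_j)$ for $\deg u=d_i$ and $\deg v=d_j$, and in which $u^{-a_{ij}}$ has an invertible coefficient. For $\nu=\sum\nu_i\alpha_i\in\N[I]$ of height $m=|\nu|$, let $\seq(\nu)$ be the set of sequences $\ii=i_1\dots i_m$ with $\alpha_{i_1}+\dots+\alpha_{i_m}=\nu$. The algebra $R(\nu)$ of \cite{KL1,KL2,Ro} is generated by orthogonal idempotents $1_\ii$, dots $x_1,\dots,x_m$ and crossings $\psi_1,\dots,\psi_{m-1}$. Besides the isotopy relations, these satisfy
\begin{align*}
\psi_r^2\,1_\ii&=Q_{i_ri_{r+1}}(x_r,x_{r+1})\,1_\ii,\\
(x_r\psi_r-\psi_rx_{r+1})1_\ii=(\psi_rx_r-x_{r+1}\psi_r)1_\ii&=\delta_{i_r,i_{r+1}}1_\ii,\\
(\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})1_\ii&=\delta_{i_r,i_{r+2}}\frac{Q_{i_ri_{r+1}}(x_r,x_{r+1})-Q_{i_ri_{r+1}}(x_{r+2},x_{r+1})}{x_r-x_{r+2}}\,1_\ii .
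\end{align*}
Let $\Lambda=\sum\lambda_i\Lambda_i$ be a dominant integral weight. The cyclotomic quotient $R^\Lambda_\nu$ is the quotient of $R(\nu)$ by the ideal $\mathcal J_\Lambda$ generated by the elements $x_1^{\lambda_{i_1}}1_\ii$. We study the \emph{nilpotency degree}
\[
N_r(\ii)=\min\{N\ge0\mid x_r^N1_\ii=0\text{ in }R^\Lambda_\nu\}.
\]

Brundan and Kleshchev conjectured that in type $A_\infty$ this number is at most the level $\ell=\sum\lambda_i$ \cite[Conjecture 2.3]{BK}. Hoffnung and Lauda proved the conjecture by means of a finer \emph{antigravity bound} \cite{HL}. They left open whether that bound is tight and what happens in other types. Hu and Mathas later showed, in finite and affine type $A$, that $N_r(\ii)\le c_r(\ii)$, where $c_r(\ii)$ is the number of contents that $r$ can have in a standard multitableau with residue sequence $\ii$ \cite[\S4]{HM}. This is the best earlier bound that we know of, and they remark that it appears to be tight. In arbitrary type the dots are known to be nilpotent \cite{KK}.

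Put $\df(\beta)=(\Lambda,\beta)-\frac12(\beta,\beta)$. We prove the following.
\begin{itemize}
\item \emph{A bound in every type} (Theorem~\ref{thm_main}). We have $N_r(\ii)\le1+\max_\beta\lfloor\df(\beta)/d_{i_r}\rfloor$, where $\beta$ runs over the roots that can be built up from $\alpha_{i_r}$ by reading $\ii$ backwards. In type $A_\infty$ this is the bound of \cite{HL}. In affine type $A$ it can be about half the bound of \cite{HM}.
\item \emph{Exact values in types $ADE$} (Theorem~\ref{thm_exact}). For all $\Lambda$, $\nu$ and $i$, and over any field, we determine the nilpotency degree of the last dot on the sequences in $\seq(\nu)$ that end in $i$. It equals $(\Lambda,\theta)$ for an explicit root $\theta$. In particular, the Brundan--Kleshchev conjecture holds in types $ADE$ once the level is replaced by the pairing of $\Lambda$ with the highest root, and this exponent is optimal.
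\item \emph{Tightness} (Propositions~\ref{prop_tight} and~\ref{prop_counter}). In types $ADE$ the antigravity bound equals $N_r(\ii)$ for all $\ii$ and $r$ when $\Lambda$ is large compared with $\nu$. On the other hand, the bound of Hu and Mathas fails to be tight even in type $A_\infty$. The failure starts in level three, and the gap can be arbitrarily large.
\end{itemize}
We do not obtain a formula for $N_r(\ii)$ that covers every individual sequence. The last result shows that the natural candidate for such a formula is false.

The proofs replace a dot by a Laurent series with central coefficients, and its nilpotency degree by the order of a pole. The criterion that does this comes from the exact sequence of Kang and Kashiwara \cite[\S4]{KK}, which we rederive in the form we need. For simple modules, the relation between this series and minimal polynomials appears in \cite{BSW}. We then remove strands one colour at a time, using operators on symmetric functions. They are explicit versions of the current algebra operators of \cite{BHLW,SVV,We}. Divided powers of those operators are used over $\Z$ by Hu, Mathas, Shi and Webster \cite{HMSW}, and Proposition~\ref{prop_remove} is a sequence-by-sequence relative of their cogeneration theorem.

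\section{Quotients in arbitrary type}

\subsection{Antigravity}

The beads that are trapped under an anchored bead in \cite{HL} occupy an interval of runners. An interval is a positive root of type $A$, which suggests the following definition.

\begin{defn}
Let $\jj=j_1\dots j_n$ be a sequence and $\beta$ a positive root. Let $A(\jj,\beta)$ be the set of sums $\beta+\sum_pm_p\alpha_{j_p}$, where the integers $m_p\ge0$ satisfy, for every $q$,
\[
\beta+\sum_{p\ge q}m_p\alpha_{j_p}\ \text{ is a root},\qquad\quad \sum_{p\le q}m_p\alpha_{j_p}\le\sum_{p\le q}\alpha_{j_p}.
\]
The \emph{$r$-antigravity bound} of $\ii$ is
\[
b_r(\ii)=1+\max\big\{\lfloor\df(\beta)/d_{i_r}\rfloor\ \big|\ \beta\in A(i_1\dots i_{r-1},\alpha_{i_r})\big\}.
\]
\end{defn}

Write $D_j^s(\jj)$ for the set of sequences obtained from $\jj$ by deleting $s$ terms equal to $j$. Giving the deleted terms the coefficient $0$, we see that $A(\jj',\beta)\subset A(\jj,\beta)$ for any subsequence $\jj'$ of $\jj$. In the same way,
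\begin{equation}\label{eq_A}
A(\jj',\beta+s\alpha_j)\subset A(\jj j,\beta)\quad\text{if $\jj'\in D_j^{m-1}(\jj)$, $0\le s\le m$, and $\beta+s\alpha_j$ is a root.}
\end{equation}

\begin{prop}\label{prop_greedy}
Let $\g$ be of type $ADE$, with all $d_i=1$. Put $\beta_r=\alpha_{i_r}$. For $p=r-1,\dots,1$, put $\beta_p=\beta_{p+1}+\alpha_{i_p}$ if this is a root, and $\beta_p=\beta_{p+1}$ otherwise. Then $b_r(\ii)=(\Lambda,\beta_1)$.
\end{prop}

\begin{proof}
Let $\beta$ be a positive root. Then $\df(\beta)+1=(\Lambda,\beta)$. For $m\ge1$, the sum $\beta+m\alpha_j$ is a root exactly when $m=1$ and $(\beta,\alpha_j)=-1$. Suppose that this is so and that $\beta'\ge\beta$ is a root. Either $\beta+\alpha_j\le\beta'$, or $\beta$ and $\beta'$ have the same coefficient at $j$. In the second case $(\beta',\alpha_j)\le-1$, so $\beta'+\alpha_j$ is a root. By induction, $\beta_1$ is the largest element of $A(i_1\dots i_{r-1},\alpha_{i_r})$.
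\end{proof}

\begin{example}
In type $A$ the support of $\beta_1$ is the support of the stable antigravity configuration, so $b_r$ is the bound of \cite{HL}. In type $D_4$ with central vertex $2$, the sequence $\ii=(2,1,3,4,2)$ has $b_5=\lambda_1+2\lambda_2+\lambda_3+\lambda_4$.
\end{example}

\subsection{Local relations for cyclotomic quotients}

In this subsection $\Bbbk$ may be any commutative ring. Let $\B$ be the tensor product of copies of the ring of symmetric functions over $\Bbbk$, one for each colour $j\in I$. Give the variables of colour $j$ the degree $d_j$, and take a copy $\B_\nu$ of $\B$ for each $\nu\in\Z[I]$. For $\nu\in\N[I]$, evaluation on the dots maps $\B_\nu$ into the centre of $R(\nu)$. Let $\tau_j(v)\colon\B_{\nu+\alpha_j}\to\B_\nu[v]$ be the ring map that adjoins a variable $v$ of colour $j$.

Put $\zeta_{ii}(u,v)=-(u-v)^2$, and $\zeta_{ij}=Q_{ij}^{-1}$ for $i\ne j$. Expanding in $u^{-1}$, we have $\zeta_{ij}(u,v)=t_{ij}u^{a_{ij}}\bar\zeta_{ij}(u,v)$, where $t_{ij}$ is a unit and $\bar\zeta_{ij}(u,0)=1$. Define
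\[
S_i(u)=u^{-\lambda_i}\prod_{j\in I}\Big((t_{ij}u^{a_{ij}})^{\nu_j}\prod_{v\text{ of colour }j}\bar\zeta_{ij}(u,v)\Big)\ \in\ \B_\nu((u^{-1})).
\]
Its leading term is a unit times $u^{-(\Lambda-\nu,\alpha_i)/d_i}$. For $\jj\in\seq(\nu)$ we have
\begin{equation}\label{eq_slide}
S_i(u)1_\jj=u^{-\lambda_i}\prod_p\zeta_{i,j_p}(u,x_p)1_\jj,\qquad\text{and in general}\qquad \tau_j(v)S_i(u)=\zeta_{ij}(u,v)S_i(u).
\end{equation}

An expression $z$ \emph{vanishes at} $\jj$ if $z1_\jj=0$ in the cyclotomic quotient. A Laurent series in $u^{-1}$ is \emph{polynomial at} $\jj$, or \emph{polynomial on} a module, if the coefficients of all negative powers of $u$ vanish there. We write $\Res$ for the coefficient of $u^{-1}$. For $G\in\B_\nu[u]$ and $\jj\in\seq(\nu)$, the expression $G(x)$ at $\jj i$ has its coefficients evaluated on the strands of $\jj$, and $x$ is the dot on the last strand.

Fix $i\in I$ and an $R^\Lambda_\nu$-module $M$, and put $n=|\nu|$ and $1_{\nu,i}=\sum_{\jj\in\seq(\nu)}1_{\jj i}$. As usual,
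\[
E_iM=1_{\nu-\alpha_i,i}M,\qquad F_iM=R^\Lambda_{\nu+\alpha_i}1_{\nu,i}\otimes_{R^\Lambda_\nu}M.
\]
Induce $M[u]$ to $R(\nu+\alpha_i)$ by adding a strand of colour $i$ whose dot acts as $u$. Call the result $\M$ if the strand is added on the right, and $\M'$ if it is added on the left. The basis theorem for $R(\nu+\alpha_i)$ gives
\[
\M=\bigoplus_{p=1}^{n+1}\psi_p\cdots\psi_n\otimes M[u],\qquad \M'=\bigoplus_{p=0}^{n}\psi_p\cdots\psi_1\otimes M[u].
\]
We have $F_iM=\M/\mathcal J_\Lambda\M$, and $u$ induces a natural endomorphism $x$ of $F_iM$.

\begin{lem}\label{lem_rho}
There is a $\Bbbk[u]$-linear map $\rho=\rho\circ1_{\nu,i}\colon\M\to M((u^{-1}))$ with the following properties.
\begin{enumerate}
\item[(a)] It commutes with $R(\nu)$ acting on the first $n$ strands, and $\rho\circ x_{n+1}=u\rho$.
\item[(b)] $\rho(1\otimes y)=S_i(u)y$ for $y\in M$, and $\rho(\psi_n\otimes y)=(x_n-u)^{-1}S_i(u)y$ for $y\in E_iM$.
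\item[(c)] An element $w\in\M$ is zero in $F_iM$ if and only if $\rho(\psi_n\cdots\psi_{p+1}w)\in M[u]$ for $0\le p\le n$.
\item[(d)] $M\subset\rho(\M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\widehat\M$ and $\widehat\M'$ by replacing $M[u]$ with $M((u^{-1}))$. Let $\varphi_p$ be the intertwiner. It equals $\psi_p(x_p-x_{p+1})-1$ on two strands of the same colour, and $\psi_p$ otherwise. Dots and crossings slide through intertwiners, and $\varphi_p^2$ equals $1$ or $Q(x_p,x_{p+1})$ in the two cases \cite[\S1.3]{KKK}. So there are module maps $\Phi\colon\widehat\M\to\widehat\M'$ and $\Phi'\colon\widehat\M'\to\widehat\M$ given by
\[
\Phi(1\otimes y)=\varphi_n\cdots\varphi_1\otimes y,\qquad\Phi'(1\otimes y)=\varphi_1\cdots\varphi_n\otimes y.
\]
Let $q$ and $c$ be the central series that act on $1_\jj M$ as $\prod_{j_p\ne i}Q_{i,j_p}(u,x_p)$ and $\prod_{j_p=i}(x_p-u)$. Both are invertible, and $\Phi\Phi'$ and $\Phi'\Phi$ are multiplication by $q$. Hence $P=u^{\lambda_i}c^{-1}\Phi'$ is an isomorphism, with inverse $u^{-\lambda_i}cq^{-1}\Phi$. We claim that
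\begin{equation}\label{eq_P}
P(1\otimes y)=x_1^{\lambda_i}\psi_1\cdots\psi_n\otimes y .
\end{equation}
Take $y\in1_\jj M$, and on the right-hand side replace $\psi_p$ by $\varphi_p$ for $p=n,\dots,1$ in turn. Nothing changes if $j_p\ne i$. If $j_p=i$, then for $y'\in1_\jj M((u^{-1}))$ we have
\[
\psi_p\varphi_{p+1}\cdots\varphi_n\otimes y'=(1+\varphi_p)\varphi_{p+1}\cdots\varphi_n\otimes(x_p-u)^{-1}y'.
\]
The summand $1$ contributes nothing, because $x_1^{\lambda_i}\psi_1\cdots\psi_{p-1}$ commutes with $\varphi_{p+1}\cdots\varphi_n$ and kills $1_\jj M$. This proves \eqref{eq_P}. The generators of $\mathcal J_\Lambda$ kill the summands of $\M$ with $p\ge2$, so \eqref{eq_P} gives $P(\M')=\mathcal J_\Lambda\M$.

Let $\sigma\colon\widehat\M'\to M((u^{-1}))$ be the coefficient of $\psi_n\cdots\psi_1$, and put $\rho=\sigma P^{-1}$. The summands with $p<n$ are together stable under $R(\nu)$ and $x_{n+1}$. Modulo these summands, $R(\nu)$ and $x_{n+1}$ slide through $\psi_n\cdots\psi_1$. This gives (a).

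For $y\in1_\jj M$ we have $\sigma\Phi(1\otimes y)=\prod_{j_p=i}(u-x_p)y$, which gives the first formula in (b). The second follows by applying $\rho$ to $(x_n-u)(\psi_n\otimes y)=1\otimes y$. For (d), apply $\rho$ to $P(\psi_n\cdots\psi_1\otimes y)$.

For (c), write $P^{-1}w=\sum_p\psi_p\cdots\psi_1\otimes y_p$. Then $w$ is zero in $F_iM$ exactly when every $y_p$ lies in $M[u]$, and in that case the stated conditions hold. Otherwise let $p$ be maximal with $y_p\notin M[u]$. The terms of smaller index contribute nothing to $\rho(\psi_n\cdots\psi_{p+1}w)$, and those of larger index contribute polynomials. So this element is congruent to $y_p$ modulo $M[u]$.
\end{proof}

\begin{prop}\label{prop_crit}
Let $G\in\B_\nu[u]$.
\begin{enumerate}
\item[(a)] $G(x)=0$ on $F_iM$ if and only if $GS_i$ is polynomial on $M$ and $GS_i/(u-x_n)$ is polynomial on $E_iM$.
\item[(b)] If $x_n^N=0$ on $E_iM$, then $u^NS_i^{-1}$ is polynomial on $M$.
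\item[(c)] If $y\in M[u]$ is nonzero and has degree less than $(\Lambda-\nu,\alpha_i)/d_i$ in $u$, then $1\otimes y$ is nonzero in $F_iM$.
\item[(d)] If $\Bbbk$ is a domain, then $R^\Lambda_\nu$ is torsion free over $\Bbbk$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), apply Lemma~\ref{lem_rho}(b),(c) to $w=1\otimes G(u)y$. For (b), note that $1_{\nu,i}\M$ is generated over $R(\nu)[u]$ by $1\otimes M$ and $\psi_n\otimes E_iM$. So $u^NS_i^{-1}\rho(\M)\subset M[u]$, and Lemma~\ref{lem_rho}(d) applies. In (c), the series $\rho(1\otimes y)=S_iy$ has a nonzero leading term of negative degree. Finally, Lemma~\ref{lem_rho}(c) shows that $F_iM$ is torsion free if $M$ is, which gives (d) by induction.
\end{proof}

We mostly apply this to $M=R^\Lambda_\nu1_\jj$, for which $F_iM=R^\Lambda_{\nu+\alpha_i}1_{\jj i}$. In this case $E_iM$ is generated over $R(\nu-\alpha_i)[x_n]$ by the elements $\psi_{n-1}\cdots\psi_p1_\jj$ with $j_p=i$. So the second condition in (a) holds as soon as it holds at $\jj'i$ for every $\jj'\in D_i^1(\jj)$. Take $G=u^N$. By \eqref{eq_slide}, the series $S_i$ at $\jj'i$ is $-(u-x_n)^2$ times the series $S_i$ of $\jj'$. We obtain the following.

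\begin{cor}\label{cor_dot}
If $x^N$ vanishes at $\jj i$, then $u^NS_i$ is polynomial at $\jj$. Conversely, if $u^NS_i$ is polynomial at $\jj$ and at every $\jj'\in D^1_i(\jj)$, then $x^N$ vanishes at $\jj i$.
\end{cor}

\subsection{Removing strands}

Let $\Delta=\prod_{a<b}(u_a-u_b)$. For $g\in\Bbbk[u_1,\dots,u_m]$, define $\se_j[g]\colon\B_{\nu+m\alpha_j}\to\B_\nu$ by
\[
\se_j[g]z=\Res_{u_1}\cdots\Res_{u_m}\ g\,\Delta\,S_j(u_1)\cdots S_j(u_m)\,\tau_j(u_1)\cdots\tau_j(u_m)z .
\]

\begin{prop}\label{prop_remove}
\begin{enumerate}
\item[(a)] If $z$ vanishes at $\jj j^m$, then $\se_j[g]z$ vanishes at $\jj$ for every $g\in\Bbbk[u_1,\dots,u_m]$.
\item[(b)] Suppose that $\se_j[g]z$ vanishes at $\jj'$ for all $m\ge1$, all $g\in\Bbbk[u_1,\dots,u_m]$ and all $\jj'\in D_j^{m-1}(\jj)$. Then $z$ vanishes at $\jj j$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\jj\in\seq(\nu)$. Write $x'_a$ and $\psi'_a$ for the dots and crossings on the $m$ added strands. Put $\Psi_1=1$ and $\Psi_m=\psi'_1\cdots\psi'_{m-1}\Psi_{m-1}$, so that $\Psi_m$ reverses these strands. Suppose that $G\in\B_\nu[u_1,\dots,u_m]$ satisfies $G(x')\Psi_m1_{\jj j^m}=0$. We apply Lemma~\ref{lem_rho} to $G(x')\psi'_1\cdots\psi'_{m-1}\otimes\Psi_{m-1}1_{\jj j^{m-1}}$. On polynomial multiples of $\Psi_{m-1}$ the crossings act by divided differences, so
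\[
\psi'_1\cdots\psi'_{m-2}(x'_{m-1}-u)^{-1}\Psi_{m-1}=\pm\prod_{a<m}(u-x'_a)^{-1}\Psi_{m-1}\qquad(m\ge2).
\]
Together with \eqref{eq_slide}, this gives
\[
G'(x')\Psi_{m-1}1_{\jj j^{m-1}}=0,\qquad\text{where }G'=\Res_{u_m}G\,S_j(u_m)\prod_{a<m}(u_m-u_a)
\]
and $\Psi_0=1$. Start from $G=g\,\tau_j(u_1)\cdots\tau_j(u_m)z$ and repeat this step $m$ times.

(b) Let $T_m(g)\in\B[u_m]$ be defined like $\se_j[g]z$, but without the factor $S_j(u_m)$ and without the residue in $u_m$. We show by downward induction on $m$ that $T_m(g)(x)$ vanishes at $\jj'j$ for all $g$ and all $\jj'\in D_j^{m-1}(\jj)$. For large $m$ there is no such $\jj'$.

We check the two conditions of Proposition~\ref{prop_crit}(a). The first asks that $\se_j[u_m^kg]z$ vanish at $\jj'$ for all $k\ge0$, which is our hypothesis. For the second, it is enough that
\[
\Res_{u_m}u_m^k\,(u_m-u_{m+1})^{-1}\,\tau_j(u_{m+1})\big(T_m(g)S_j(u_m)\big),
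\]
with $u_{m+1}=x$, vanish at $\jj''j$ for all $\jj''\in D_j^m(\jj)$. By \eqref{eq_slide} this expression is $T_{m+1}(g')$ for $g'=\pm u_m^kg\prod_{a<m}(u_a-u_{m+1})$, so the induction hypothesis applies. The case $m=1$, $g=1$ is the assertion.
\end{proof}

For the rest of this subsection, $\Bbbk$ is a field of characteristic zero. Let $p_{j,k}\in\B$ be the $k$th power sum of colour $j$. Let $\tau_j^-(v)\colon\B_{\nu-\alpha_j}\to\B_\nu[v]$ be the ring map with $p_{i,k}\mapsto p_{i,k}-\delta_{ij}v^k$. For $k\ge0$, define operators on $V=\bigoplus_{\nu\in\Z[I]}\B_\nu$ by
\[
\se_{j,k}=\Res u^kS_j(u)\tau_j(u),\qquad \sff_{j,k}=-\Res u^kS_j(u)^{-1}\tau^-_j(u),\qquad \sh_{j,k}=-\Res u^k\frac{S_j'(u)}{S_j(u)}.
\]
The operator $\sh_{j,0}$ acts on $\B_\nu$ as the scalar $(\Lambda-\nu,\alpha_j)/d_j$. For $k\ge1$, the operator $\sh_{j,k}$ is multiplication by a linear combination of power sums. We need three further facts.

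First, $S_j$ is homogeneous of degree $-(\Lambda-\nu,\alpha_j)$ when $\deg u=d_j$. It follows that
\begin{equation}\label{eq_degree}
\se_{j,k}\text{ and }\sff_{j,k}\text{ raise the quantity }\deg z-\df(\nu),\text{ for }z\in\B_\nu,\text{ by }d_jk.
\end{equation}

Second, \eqref{eq_slide} gives
\[
\se_{j,k_1}\cdots\se_{j,k_m}=\pm\Res\,u_1^{k_1}\cdots u_m^{k_m}\,\Delta^2\prod_aS_j(u_a)\prod_a\tau_j(u_a).
\]
In particular, the operators $\se_{j,k}$ of one colour commute. In $\se_j[g]$ we may replace $g$ by $\frac1{m!}$ times its antisymmetrization, that is, by $\frac1{m!}\Delta g^*$ with $g^*$ symmetric. Every symmetric polynomial with integer coefficients occurs as $g^*$ for some $g$ with integer coefficients. Expanding $g^*$ in monomial symmetric polynomials, we find that
\begin{equation}\label{eq_divided}
\text{the $\se_j[g]$ with $g$ integral have the same $\Z$-span as the products }\prod_k\se_{j,k}^{m_k}/m_k! .
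\end{equation}

Third,
\begin{equation}\label{eq_ef}
[\se_{i,k},\sff_{j,l}]=\delta_{ij}\sh_{j,k+l}.
\end{equation}
To see this, put $K(u,v)=S_i(u)S_j(v)^{-1}\tau_i(u)\tau_j^-(v)z$. Then $\se_{i,k}\sff_{j,l}z$ and $\sff_{j,l}\se_{i,k}z$ are the double residues of $-u^kv^l\zeta_{ij}(u,v)^{-1}K$, where $\zeta_{ij}^{-1}$ is expanded for $|v|\gg|u|$ and for $|u|\gg|v|$ respectively. If $i\ne j$, then $\zeta_{ij}^{-1}$ is a polynomial and the two agree. If $i=j$, their difference is $-\Res_vv^l\,\partial_u(u^kK)|_{u=v}$. Only the derivative of $S_j(u)$ contributes to this residue, and it gives $\sh_{j,k+l}z$.

Let $\n$ be the Lie algebra generated by the $\se_{j,k}$. It is graded by giving $\se_{j,k}$ the weight $\alpha_j$.

\begin{lem}\label{lem_root}
If $\n_\beta\ne0$, then $\beta$ is a root of $\g$.
\end{lem}

\begin{proof}
Fix $j$, and write $\se,\sff,\sh$ for $\se_{j,0},\sff_{j,0},\sh_{j,0}$. These span a copy of $\mathfrak{sl}_2$. It acts integrably on $V$, by \eqref{eq_degree} and because $\df(\nu\pm m\alpha_j)\to-\infty$ as $m\to\infty$. On an integrable module, an operator of positive weight that commutes with $\sff$ kills every highest weight vector, and so is zero. For $i\ne j$, the operator $\se_{i,k}$ commutes with $\sff$ and has weight $a_{ji}$. The previous remark therefore shows that $(\ad\se)^{1-a_{ji}}\se_{i,k}=0$. Hence $\ad\se$ is locally nilpotent on $\n$.

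Since $[\se_{i,l},p_{i',k}]=\delta_{ii'}\se_{i,l+k}$, each $\ad\sh_{j,k}$ preserves every $\n_\beta$. By \eqref{eq_ef}, it follows that $[\sff,\n_\beta]\subset\n_{\beta-\alpha_j}$ for $\beta\ne\alpha_j$. Also $\n_{2\alpha_j}=0$. Thus $\bigoplus_{\beta\ne\alpha_j}\n_\beta$ is an integrable $\mathfrak{sl}_2$-module, and the set of $\beta\ne\alpha_j$ with $\n_\beta\ne0$ is stable under $s_j$.

Now let $\n_\beta\ne0$, with $\beta$ not simple. If $(\beta,\alpha_j)>0$ for some $j$, apply $s_j$ and use induction on the height. Suppose instead that $(\beta,\alpha_j)\le0$ for all $j$. The support of $\beta$ is connected, because $\se_{i,k}$ and $\se_{j,l}$ commute when $a_{ij}=0$. Such a $\beta$ is an imaginary root \cite[Theorem 5.4]{Kac}.
\end{proof}

\subsection{Main results}

Define the \emph{depth} of an iterated bracket of $\se_{j_1,k_1},\dots,\se_{j_s,k_s}$ to be $\sum_ad_{j_a}k_a$.

\begin{lem}\label{lem_depth}
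Let $\Bbbk$ have characteristic zero, and let $\jj\in\seq(\nu)$. Let $X$ be an iterated bracket whose weight is a root $\beta$ and whose depth exceeds $\df(\beta')$ for every $\beta'\in A(\jj,\beta)$. Then $Xz$ vanishes at $\jj$ for all $z\in\B_{\nu+\beta}$.
\end{lem}

\begin{proof}
We use induction on the length of the sequence. If it is empty, then \eqref{eq_degree} shows that $Xz$ is a sum of terms of positive degree, and these vanish.

Now consider a sequence $\jj j$. By Proposition~\ref{prop_remove}(b) and \eqref{eq_divided}, it suffices to show that $\se_{j,k_1}\cdots\se_{j,k_m}Xz$ vanishes at every $\jj'\in D_j^{m-1}(\jj)$. Commuting $X$ to the left writes this element as a sum of terms $X'z'$. Here $X'$ is an iterated bracket of weight $\beta+s\alpha_j$, with $0\le s\le m$, and its depth is at least that of $X$. If $\beta+s\alpha_j$ is not a root, then $X'=0$ by Lemma~\ref{lem_root}. If it is a root, then $X'z'$ vanishes at $\jj'$ by \eqref{eq_A} and the induction hypothesis.
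\end{proof}

\begin{thm}\label{thm_main}
For every symmetrizable $\g$, every field $\Bbbk$, every choice of the $Q_{ij}$, and all $\Lambda$, $\ii$ and $r$,
\[
N_r(\ii)\le b_r(\ii).
\]
\end{thm}

\begin{proof}
The algebra $R^\Lambda_\nu$ is obtained by base change from the ring generated over $\Z$ by generic coefficients for the $Q_{ij}$ and the inverses of the leading ones. Over that ring it is torsion free, by Proposition~\ref{prop_crit}(d). So we may assume that $\Bbbk$ is a field of characteristic zero.

Put $i=i_r$, $\jj=i_1\dots i_{r-1}$ and $N=b_r(\ii)$. The coefficients of the negative powers of $u$ in $u^NS_i$ are the elements $\se_{i,k}1$ with $k\ge N$. The depth $d_ik$ of $\se_{i,k}$ exceeds $\df(\beta)$ for all $\beta\in A(\jj,\alpha_i)$. By Lemma~\ref{lem_depth}, $u^NS_i$ is polynomial at $\jj$ and at all of its subsequences. Corollary~\ref{cor_dot} now gives $x_r^N1_{\jj i}=0$. This relation persists when strands are added on the right.
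\end{proof}

\begin{cor}
\begin{enumerate}
\item[(a)] If $\g$ has finite type, then $N_r(\ii)\le1+\max_{\beta}\lfloor\df(\beta)/d_{i_r}\rfloor$, where $\beta$ runs over all positive roots. This bound is independent of $\nu$.
\item[(b)] In type $A^{(1)}_{e-1}$ and level $\ell\ge1$, we have $N_r(\ii)\le\ell\,(\lfloor r/e\rfloor+1)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate. In (b), let $\delta$ be the null root. A positive root $\beta$ of height at most $r$ has the form $k\delta$ or $k\delta+\alpha$, where $k\le r/e$ and $0<\alpha<\delta$ is a real root. In the first case $\df(\beta)+1=k\ell+1$. In the second, $\df(\beta)+1=(\Lambda,\beta)\le(k+1)\ell$.
\end{proof}

\begin{example}
Take $e=2$, $\Lambda=\Lambda_0$, $r=2k$ and $\ii=(0,1,0,1,\dots,0,1)$ of length $r$. Part (b) gives $N_r(\ii)\le k+1$. For $0\le s<k$, fill a hook by first placing $2s+1$ entries in its column and then completing its row. These tableaux and their transposes have residue sequence $\ii$, and the entry $r$ takes the contents $\pm1,\pm3,\dots,\pm(2k-1)$. So the Hu--Mathas bound is $c_r(\ii)\ge2k$.
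\end{example}

\section{Quotients in types $ADE$}

In this section $\g$ is a semisimple Lie algebra of simply-laced type, all $d_i=1$, and $\Bbbk$ is any field. The Dynkin diagram is a forest. After rescaling the generators we may therefore fix an orientation and take $Q_{ij}=u-v$ for each edge $i\to j$, and $Q_{ij}=1$ for distinct vertices that are not joined.

\subsection{Pole orders}

For a root $\gamma=\sum\gamma_j\alpha_j$, let $S_\gamma=\pm\prod_jS_j^{\gamma_j}$, with the sign chosen so that the leading coefficient is $1$. Thus
\[
S_\gamma(u)1_\jj=u^{-(\Lambda,\gamma)}\prod_p(u-x_p)^{(\gamma,\alpha_{j_p})}1_\jj .
\]
Let $\pi(\jj,\gamma)$ be the least $N\ge0$ such that $u^NS_\gamma$ is polynomial at $\jj$.

\begin{lem}\label{lem_pole}
Let $\gamma$ be a positive root, let $\jj\in\seq(\nu)$, and put $c=(\gamma,\alpha_j)$.
\begin{enumerate}
\item[(a)] $\pi(\jj,\gamma)\le\max\{(\Lambda,\beta)\mid\beta\in A(\jj,\gamma)\}$.
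\item[(b)] If $(\Lambda-\nu,\alpha_j)>\max(c,0)$, then $\pi(\jj j,\gamma)\ge\pi(\jj,\gamma)$. If moreover $c=-1$, then $\pi(\jj j,\gamma)\ge\pi(\jj,\gamma+\alpha_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $H=u^NS_\gamma\in\B_\nu((u^{-1}))$, and let $G$ be its polynomial part. At $\jj j$ the series $u^NS_\gamma$ becomes $H(u)(u-x)^c$. Note that $c\ge-1$.

(a) The statement is clear for the empty sequence. Assume it for sequences no longer than $\jj$, and let $N$ be the claimed bound for $\jj j$. Then $H=G$ at $\jj$, which settles the case $c\ge0$. If $c=-1$, we must show that $G(x)$ vanishes at $\jj j$. We use Proposition~\ref{prop_crit}(a) with $M=R^\Lambda_\nu1_\jj$. On $M$ we have $GS_j=\pm u^NS_{\gamma+\alpha_j}$. Since $(\gamma+\alpha_j,\alpha_j)=1$, dividing by $u-x_n$ on $E_jM$ gives $\pm u^NS_{\gamma+\alpha_j}$ evaluated on the first $n-1$ strands. By induction and \eqref{eq_A}, the series $u^NS_{\gamma+\alpha_j}$ is polynomial at $\jj$ and at every $\jj'\in D^1_j(\jj)$. So both conditions hold.

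(b) Let $N=\pi(\jj j,\gamma)$. Then $H(u)(u-x)^{\max(c,0)}$ is polynomial at $\jj j$. By Proposition~\ref{prop_crit}(c), we may take the coefficient of $x^{\max(c,0)}$, and it follows that $H$ is polynomial at $\jj$. If $c=-1$, then $G(u)/(u-x)$ is polynomial at $\jj j$, so $G(x)$ vanishes there. By Proposition~\ref{prop_crit}(a), $GS_j=\pm u^NS_{\gamma+\alpha_j}$ is polynomial at $\jj$.
\end{proof}

For $\eta\in\Lambda+\Z[I]$ and a root $\gamma$, put
\[
\kappa(\eta,\gamma)=\max\{\pi(\jj,\gamma)\mid\jj\in\seq(\Lambda-\eta-\gamma)\},
\]
with the value $0$ if there is no such sequence. For positive $\gamma$, Lemma~\ref{lem_pole}(b) gives
\begin{align}
\kappa(\eta-\alpha_j,\gamma)&\ge\kappa(\eta,\gamma)&&\text{if }(\eta,\alpha_j)\ge1\text{ and }(\gamma,\alpha_j)\ge0,\label{eq_down}\\
\kappa(\eta,\gamma)&\ge\kappa(\eta,\gamma+\alpha_j)&&\text{if }(\eta,\alpha_j)\ge0\text{ and }(\gamma,\alpha_j)=-1.\label{eq_up}
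\end{align}

\begin{lem}\label{lem_dominant}
Let $\gamma\le\nu$ be a positive root. There is a largest root $\theta=\theta(\gamma,\nu)$ with $\gamma\le\theta\le\nu$. We have $\kappa(\Lambda-\nu,\gamma)\le(\Lambda,\theta)$, with equality if $\Lambda-\nu$ is dominant.
\end{lem}

\begin{proof}
Starting from $\gamma$, add simple roots one at a time for as long as the sum can be kept a root that is $\le\nu$. The result $\theta$ satisfies $(\theta,\alpha_j)\ge0$ for all $j\in\Supp(\nu-\theta)$. Let $\beta$ be a root with $\gamma\le\beta\le\nu$. Write $\beta=\theta+a-b$, where $a,b\in\N[I]$ have disjoint supports. Then $(\theta,a)\ge0\ge(a,b)$, and $\theta-b\ge\gamma$ is nonzero. Hence
\[
2=(\beta,\beta)\ge(\theta-b,\theta-b)+(a,a)\ge2+(a,a),
\]
so $a=0$ and $\beta\le\theta$. The upper bound now follows from Lemma~\ref{lem_pole}(a).

Let $\eta=\Lambda-\nu$ be dominant. Applying \eqref{eq_up} along the chain from $\gamma$ to $\theta$ gives $\kappa(\eta,\gamma)\ge\kappa(\eta,\theta)$. Suppose that $\eta<\eta'\le\Lambda-\theta$, and choose $j$ with $(\eta'-\eta,\alpha_j)>0$. Then $j$ lies in $\Supp(\eta'-\eta)\subset\Supp(\nu-\theta)$, and $(\eta',\alpha_j)\ge1$. So \eqref{eq_down} gives $\kappa(\eta'-\alpha_j,\theta)\ge\kappa(\eta',\theta)$. Descending in this way from $\Lambda-\theta$ to $\eta$, we get
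\[
\kappa(\eta,\theta)\ge\kappa(\Lambda-\theta,\theta)=\pi(\emptyset,\theta)=(\Lambda,\theta).\qedhere
\]
\end{proof}

\subsection{Weyl group symmetry}

\begin{prop}\label{prop_W}
For all $w\in W$ we have $\kappa(w\eta,w\gamma)=\kappa(\eta,\gamma)$.
\end{prop}

\begin{proof}
Let $V_\Z\subset V_\Q$ be the versions of $V$ over $\Z$ and $\Q$. For our choice of the $Q_{ij}$, the operators $\se_{j,k},\sff_{j,k},\sh_{j,k}$ are the Fourier modes of the Frenkel--Kac vertex operators for the coset $\Lambda+\Z[I]$ \cite{FK}. They therefore define an action of the current algebra $\g[t]$ on $V_\Q$, in which they represent $e_j\otimes t^k$, $f_j\otimes t^k$ and $h_j\otimes t^k$. The subspace $\B_\nu$ has weight $\Lambda-\nu$. The divided powers of $\se_{j,k}$ preserve $V_\Z$ by \eqref{eq_divided}, and the same calculation applies to $\sff_{j,k}$.

Let $U_\Z\subset U(\g[t])$ be the ring generated by the divided powers of all $x_\alpha\otimes t^k$, where the $x_\alpha$ are Chevalley root vectors. Garland's theorem \cite{Ga} gives $U_\Z=U_\Z^-U_\Z^0U_\Z^+$. Here $U_\Z^\pm$ is generated by the divided powers with $\pm\alpha>0$. The ring $U^0_\Z\subset U(\mathfrak h[t])$ is generated by the binomial coefficients $\binom{h_j}{m}$ and by elements of positive degree in $t$. The simple roots suffice to generate $U_\Z^+$, because $[x,y]^{(m)}=\sum_a(-1)^ax^{(m-a)}y^{(m)}x^{(a)}$ whenever $[x,y]$ commutes with $x$ and $y$.

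Let $\ev\colon V_\Q\to\Q$ be the constant term of the component in $\B_0$. We have $\ev\circ\,\sff_{j,k}=0$ by \eqref{eq_degree}, and $U_\Z^0$ multiplies $\ev$ by integers. Hence $\ev\circ\,U_\Z=\ev\circ\,U_\Z^+$.

Let $\mathcal I\subset V_\Z$ be the sum of the kernels of the maps $\B_\nu\to R^\Lambda_\nu$, where the target is taken over $\Bbbk$ and is zero for $\nu\notin\N[I]$. Proposition~\ref{prop_remove}, \eqref{eq_divided} and induction on $|\nu|$ show that $z\in\mathcal I$ if and only if $\ev(Xz)$ is zero in $\Bbbk$ for all $X\in U^+_\Z$. We may replace $U_\Z^+$ by $U_\Z$ in this condition. So both $V_\Z$ and $\mathcal I$ are stable under
\[
\tilde s_j=\exp(\se_{j,0})\exp(-\sff_{j,0})\exp(\se_{j,0})
\]
and under its inverse.

The operator $\tilde s_j$ sends the weight $\mu$ to $s_j\mu$ and conjugates $h\otimes t^k$ to $s_j(h)\otimes t^k$. On the space of weight $\mu$, multiplication by $S_\gamma$ is the operator
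\[
u^{-(\mu,\gamma)}\exp\Big(\sum_{k\ge1}(h_\gamma\otimes t^k)\,u^{-k}/k\Big).
\]
So $\tilde s_j$ intertwines $S_\gamma$ with $S_{s_j\gamma}$. Finally, $\kappa(\eta,\gamma)\le N$ means that the coefficients of the negative powers in $u^NS_\gamma$ map the part of $V_\Z$ of weight $\eta+\gamma$ into $\mathcal I$. This condition is preserved by $\tilde s_j$.
\end{proof}

\subsection{Main results}

For $|\nu|=m$, let $N(\nu,i)$ be the nilpotency degree of $x_m1_{\nu-\alpha_i,i}$ in $R^\Lambda_\nu$. This is the maximum of $N_m(\ii)$ over the sequences $\ii\in\seq(\nu)$ that end in $i$. It is therefore the best possible bound for $N_r(\ii)$ that depends only on $i=i_r$ and $\nu=\alpha_{i_1}+\dots+\alpha_{i_r}$.

\begin{thm}\label{thm_exact}
Suppose that $1_{\nu-\alpha_i,i}\ne0$ in $R_\nu^\Lambda$. Choose $w\in W$ such that $\xi=w(\Lambda-\nu+\frac12\alpha_i)$ is dominant. Let $\gamma$ be the positive root among $\pm w\alpha_i$, and put $\tilde\nu=\Lambda-\xi+\frac12\gamma$. Then $\gamma\le\tilde\nu$ and, over any field,
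\[
N(\nu,i)=(\Lambda,\theta),
\]
where $\theta$ is the largest root with $\gamma\le\theta\le\tilde\nu$.
\end{thm}

\begin{proof}
Write $N=N(\nu,i)\ge1$, $\mu=\Lambda-\nu$ and $\eta=\xi-\frac12\gamma=\Lambda-\tilde\nu$. We first show that $N=\kappa(\eta,\gamma)$.

Suppose that $(\mu,\alpha_i)\ge-1$. Corollary~\ref{cor_dot} gives
\[
\kappa(\mu,\alpha_i)\le N\le\max\{\kappa(\mu,\alpha_i),\kappa(\mu+\alpha_i,\alpha_i)\}.
\]
By \eqref{eq_down}, the maximum is its first term. So $N=\kappa(\mu,\alpha_i)$.

Suppose that $(\mu,\alpha_i)\le-2$. Let $M=R^\Lambda_\nu$ and $K=\kappa(\mu+\alpha_i,-\alpha_i)$, so that $K$ is the pole order of $S_i^{-1}$ on $M$. Proposition~\ref{prop_crit}(b) gives $K\le N$. By Proposition~\ref{prop_W} and \eqref{eq_down}, the pole order of $S_i^{-1}$ on $R^\Lambda_{\nu+\alpha_i}$ is
\[
\kappa(\mu,-\alpha_i)=\kappa(s_i\mu,\alpha_i)\le\kappa(s_i\mu-\alpha_i,\alpha_i)=K.
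\]
Let $G\in\B_\nu[u]$ be the polynomial part of $u^KS_i^{-1}$. By \eqref{eq_slide} and the last inequality, $G(u)$ is $(u-x)^2$ times a polynomial at every $\jj i$ with $\jj\in\seq(\nu)$. So $G(x)=0$ on $F_iM$. By Proposition~\ref{prop_crit}(a), the series $GS_i/(u-x_m)=u^K/(u-x_m)$ is polynomial on $E_iM$. This says that $x_m^K=0$ on $E_iM$, so $N=K$.

Put $\xi_0=\mu+\frac12\alpha_i$. In both cases we have shown that $N=\kappa(\xi_0-\frac12\gamma_0,\gamma_0)$, where $\gamma_0=\pm\alpha_i$ and $(\xi_0,\gamma_0)\ge0$. If $(\xi_0,\alpha_i)=0$, then either sign may be used, by Proposition~\ref{prop_W} applied to $s_i$. Since $(\xi,\gamma)\ge0$, we may take $\gamma_0=w^{-1}\gamma$. Applying $w$ gives $N=\kappa(\eta,\gamma)$. As $N\ge1$, this also shows that $\gamma\le\tilde\nu$.

By Lemma~\ref{lem_dominant}, $N\le(\Lambda,\theta)$, with equality if $\eta$ is dominant. Now $(\eta,\alpha_j)$ is an integer that is at least $-\frac12(\gamma,\alpha_j)$. So $\eta$ is dominant unless $\gamma=\alpha_j$ for some $j$ and $(\eta,\alpha_j)=-1$. Assume that we are in this remaining case. Then $\eta^+=\eta+\alpha_j=s_j\eta$ is dominant, and $(\eta,\alpha_k)\ge0$ for all $k\ne j$.

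If $\theta\le\tilde\nu-\alpha_j$, then \eqref{eq_down} and Lemma~\ref{lem_dominant} give $N\ge\kappa(\eta^+,\alpha_j)=(\Lambda,\theta)$. Otherwise $\theta$ and $\tilde\nu$ have the same coefficient at $j$, so that
\[
(\theta,\alpha_j)\ge(\tilde\nu,\alpha_j)=\lambda_j+1.
\]
If $\theta=\alpha_j$, this gives $(\Lambda,\theta)=\lambda_j\le1\le N$. If $\theta\ne\alpha_j$, then $(\theta,\alpha_j)=1$ and $\lambda_j=0$. In that case $\theta-\alpha_j$ is a root, and its support contains a neighbour $k$ of $j$. By \eqref{eq_up}, Proposition~\ref{prop_W} and Lemma~\ref{lem_dominant},
\[
N\ge\kappa(\eta,\alpha_j+\alpha_k)=\kappa(\eta^+,\alpha_k)\ge(\Lambda,\theta-\alpha_j)=(\Lambda,\theta).\qedhere
\]
\end{proof}

\begin{example}
In type $A_2$, let $\lambda_1,\lambda_2\ge1$, $\nu=(\lambda_1+1)\alpha_1+(\lambda_1+\lambda_2)\alpha_2$ and $i=1$. For $w=s_1s_2$ we get $\xi=\Lambda-\frac12\alpha_2$ and $\gamma=\tilde\nu=\alpha_2$. So $N(\nu,1)=\lambda_2$. The antigravity bound for the last dot of any of these sequences is $\lambda_1+\lambda_2$.
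\end{example}

\begin{cor}[Brundan--Kleshchev conjecture in types $ADE$]
Let $\g$ be simple, with highest root $\theta_0$. Then $x_r^{(\Lambda,\theta_0)}=0$ in $R^\Lambda_\nu$ for all $\nu$ and $r$. For each colour $i$, no smaller exponent works for all dots of that colour.
\end{cor}

\begin{proof}
The bound follows from Theorem~\ref{thm_main} and Proposition~\ref{prop_greedy}. If $w\theta_0=\alpha_i$, then $\kappa(w(\Lambda-\theta_0),\alpha_i)=\kappa(\Lambda-\theta_0,\theta_0)=(\Lambda,\theta_0)$. Corollary~\ref{cor_dot} shows that the bound is attained.
\end{proof}

We end with individual sequences. The dominance condition used in the next proof is close to the piecewise dominance of Hu and Shi \cite{HS}.

\begin{prop}\label{prop_tight}
If $\lambda_j>2\nu_j$ for all $j\in\Supp(\nu)$, then $N_r(\ii)=b_r(\ii)$ for all $\ii\in\seq(\nu)$ and all $r$.
\end{prop}

\begin{proof}
The hypothesis gives $(\Lambda-\alpha_{i_1}-\dots-\alpha_{i_{p-1}},\alpha_{i_p})\ge3$ for every $p$. By Proposition~\ref{prop_crit}(c), the strands after the $r$th do not affect $N_r(\ii)$. With the roots $\beta_p$ of Proposition~\ref{prop_greedy}, Corollary~\ref{cor_dot} and Lemma~\ref{lem_pole}(b) give
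\[
N_r(\ii)\ge\pi(i_1\dots i_{r-1},\beta_r)\ge\pi(i_1\dots i_{r-2},\beta_{r-1})\ge\dots\ge\pi(\emptyset,\beta_1)=b_r(\ii).\qedhere
\]
\end{proof}

In type $A_\infty$, the Hu--Mathas bound $c_r(\ii)$ is the number of components in which $r$ can lie in a standard multitableau with residue sequence $\ii$. By Proposition~\ref{prop_crit}(d), their inequality $N_r(\ii)\le c_r(\ii)$ passes from characteristic zero to every field.

\begin{prop}\label{prop_counter}
In type $A_\infty$, let $a\ge1$ and
\[
\Lambda=a\Lambda_1+\Lambda_2+a\Lambda_3,\qquad\ii=(2,3^a,4^a,1^a,2^a,3,2^a,1,2),
\]
where exponents denote repetition. Let $m$ be the length of $\ii$. Then $c_m(\ii)=2a+1$, but $N_m(\ii)\le a+1$. In particular, for $\ii=(2,3,4,1,2,3,2,1,2)$ in level three, $c_9(\ii)=3$ and $x_9^21_\ii=0$.
\end{prop}

\begin{proof}
Put $\pp=(2,3^a,4^a,1^a)$ and $\ii_s=\pp\,(2^s,3,2^{2a-s},1,2)$, so that $\ii=\ii_a$. Let $A$, $B=\{b\}$ and $C$ be the sets of components of charge $1$, $2$ and $3$. Record a multipartition by its abacus, and let $T_j$ be the set of components that have a bead in position $j$. Initially $T_1=A\cup B\cup C$, $T_2=B\cup C$, $T_3=C$ and $T_4=T_5=\emptyset$. Adding a box of residue $j$ moves one element of $T_j\setminus T_{j+1}$ from $T_j$ to $T_{j+1}$. After $\pp$, the possible states have
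\[
T_1=(A\cup B\cup C)\setminus Y,\qquad T_2=C\cup Y,\qquad T_3=\{c\},\qquad T_4=\emptyset,
\]
where $c\in B\cup C$ is arbitrary and $Y\subset A\cup B$ is any subset of size $a$.

For $\ii_0$, the next terms $(3,2^{2a})$ leave $T_2=\emptyset$ and $T_3=C\cup Y$. The final terms $(1,2)$ must then move the single element of $(A\cup B)\setminus Y$. So the last box can lie in exactly the components $A\cup B$.

For $\ii_{2a}$, the terms $2^{2a}$ force $c=b$ and $Y=A$. They leave $T_1=B\cup C$, $T_2=\emptyset$ and $T_3=A\cup B\cup C$. The final terms $(3,1,2)$ must all move the same element, which can be any element of $T_1$. So the last box can lie in exactly the components $B\cup C$. Thus $c_m(\ii_0)=c_m(\ii_{2a})=a+1$.

The Serre relation implies that $2f_2^af_3f_2^a=f_2^{2a}f_3+f_3f_2^{2a}$. The operators $f_j$ act on the Fock space by matrices with nonnegative entries. Hence, just before the last step, the multipartitions reached by $\ii$ are those reached by $\ii_0$ together with those reached by $\ii_{2a}$. This gives $c_m(\ii)=|A\cup B\cup C|=2a+1$.

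Let $P_s$ be the projective module generated by the idempotent of $\ii_s$ with its last term removed. The categorified Serre relation \cite[Proposition 2.13]{KL1} gives $P_s^{\oplus2}\cong P_{s-1}\oplus P_{s+1}$ as ungraded modules. By the Krull--Schmidt theorem, $P_a^{\oplus2}\cong P_0\oplus P_{2a}$. The last dot is the natural endomorphism $x$ of $F_2$, so
\[
N_m(\ii)=\max\{N_m(\ii_0),N_m(\ii_{2a})\}\le a+1,
\]
by the Hu--Mathas bound for $\ii_0$ and $\ii_{2a}$.
\end{proof}

\begin{rem}
In affine type no analogue of Theorem~\ref{thm_exact} can be independent of the field. Take type $A_1^{(1)}$ with $Q_{01}=-(u-v)^2$, $\Lambda=\Lambda_0$ and $\nu=2\alpha_0+\alpha_1$. Here $1_{001}=1_{100}=0$ and $x_1=0$, so the braid relation gives $x_3=2x_2$. By Proposition~\ref{prop_crit}, $x_2$ has nilpotency degree $2$. So $N(\nu,0)$ equals $1$ in characteristic two and $2$ otherwise. We do not know whether $N_r(\ii)$ can depend on the field for an individual sequence in types $ADE$.
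\end{rem}

\end{document}
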